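\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\rd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Gradient bounds without barriers]{Gradient Bounds without Barriers for One-Dimensional Parabolic Problems with Dynamical Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the gradient bound of Gvelesiani, Lippoth, and Walker for quasilinear parabolic equations with dynamical boundary conditions. It uses no barrier and comes down to Taylor's formula for a convex function of one variable. Global existence of bounded solutions follows, also for gradient-dependent boundary conditions.
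\end{abstract}

\maketitle

\section{Introduction}\label{sec:int}

Given $T,\ell>0$, consider the equation
\begin{equation}\label{eq}
u_t-a(t,x,u,u_x)u_{xx}=f(t,x,u,u_x),\qquad (t,x)\in\Om_T:=(0,T)\times(-\ell,\ell),
\end{equation}
with initial value $u(0,\cdot)=u^0$ and the dynamical boundary condition\footnote{In formulas at $x=\pm\ell$, upper signs refer to the right endpoint and lower signs to the left one.}
\begin{equation}\label{bc}
u_t\pm b(t,x,u,u_x)u_x=g(t,x,u,u_x),\qquad t\in(0,T),\quad x=\pm\ell .
\end{equation}
For well-posedness and comparison principles under such boundary conditions, see \cite{BDC,Esc,Gui}. A bounded solution may cease to exist because its gradient blows up. The main theorem of Gvelesiani, Lippoth, and Walker \cite[Theorem 3.1]{GLW} excludes this for solutions with $|u|\le M$ under the Bernstein--Nagumo condition
\[
|f(t,x,z,p)|\le a(t,x,z,p)\,\psi(|p|),\qquad \int_{q_0}^\infty\frac{p\,\rd p}{\psi(p)}>2M,
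\]
together with a sign condition at the boundary for slopes beyond $q_0$. Their global existence results rest on this theorem.

The proof in \cite{GLW} follows Kruzhkov's method \cite{Kru}, as does the work \cite{TT,Ter} on classical boundary conditions. One constructs a concave barrier $h$ with $h''=-\psi(h')$ on an interval $[0,\kappa_0]$ and derives a parabolic inequality for $u(t,x)-u(t,y)-h(x-y)$ on the strip $0<x-y<\kappa_0$. A positive maximum is then ruled out in the interior, on each side of the strip, and, if $\kappa_0\ge2\ell$, at a corner. The modulus of continuity estimates of Andrews and Clutterbuck \cite{AC} are also obtained by comparison with a barrier.

In this note we show that no barrier is needed. We subtract only linear functions and regard the resulting maximum
\[
D(p)=\max_{t,\ y\le x}\big\{u(t,x)-u(t,y)-p(x-y)-\varepsilon t\big\}
\]
as a function of the slope $p$. It is convex, and the equation, evaluated at a single point, gives $D''\ge1/\psi$ at almost every $p>q_0$ with $D(p)>0$. The Bernstein--Nagumo integral is therefore bounded by the remainder in Taylor's formula for $D(0)\le 2M$. There is no auxiliary differential equation, no strip, and no parabolic inequality in two space variables, and the boundary condition is used in one sentence. We obtain the same constant as \cite{GLW}, and we need only $a\ge0$ and a measurable $\psi>0$.

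The doubling of the space variable is Kruzhkov's idea, and the penalty $\varepsilon t$ is standard. The function $D$ is a Legendre transform of a one-sided modulus of continuity, and $D''=1/\psi$ is the equation dual to $h''=-\psi(h')$. Legendre transforms of moduli of continuity appear in \cite[Section 5]{AC}, where they serve to position a barrier. Touching a graph by linear functions and integrating over their slopes is the idea behind the Aleksandrov--Bakelman maximum principle \cite[Section 9.1]{GT}. We are not aware of an earlier proof of the gradient bound along these lines.

The gradient bound is Theorem~\ref{thm:grad}. Its proof, in Subsection~\ref{sec:grad}, can be read on its own. To reach global existence without using any result of \cite{GLW}, we first construct local solutions in Section~\ref{sec:loc} from the linear Dirichlet theory. Corollary~\ref{cor:glob} then shows that bounded solutions are global. This is \cite[Corollary 3.5]{GLW} without its requirement that $b$ and $g$ be independent of $u_x$. Proposition~\ref{prop:sup} provides a bound on $u$ itself. Notation is collected in the Appendix.

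\section{Local Solutions}\label{sec:loc}

In one space dimension the term $bu_x$ in \eqref{bc} is of lower order, so that its sign does not affect local solvability (see \cite{VV} for the heat equation). It therefore suffices to consider the linear problem
\begin{equation}\label{lin}
u_t-Au_{xx}=F\ \text{ in }\Om_\tau,\qquad u_t(\cdot,\pm\ell)=G_\pm\ \text{ on }(0,\tau),\qquad u(0,\cdot)=u^0,
\end{equation}
which becomes a Dirichlet problem after integration in time. We write
\[
\|v\|_{\delta,\tau}:=|v|^{(\frac\delta2,\delta)}_{\Om_\tau}+|v_x|^{(\frac\delta2,\delta)}_{\Om_\tau}
\]
and record two classical facts.

\begin{proposition}\label{prop:lin}
Let $\gamma\in(0,1)$ and $\tau\in(0,T]$. Let $A,F\in\mC^{\frac\gamma2,\gamma}(\Om_\tau)$, $G_\pm\in C^{\frac\gamma2}([0,\tau])$, and $u^0\in C^{2+\gamma}([-\ell,\ell])$ satisfy $0<m^{-1}\le A\le m$ and $(Au^0_{xx}+F)(0,\pm\ell)=G_\pm(0)$.

{\rm (i)} Problem \eqref{lin} has exactly one solution $u\in\mC^{1+\frac\gamma2,2+\gamma}(\Om_\tau)$. Its norm is bounded in terms of $m,\gamma,\ell,T$, and the norms of the data in the above spaces.

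{\rm (ii)} There are $\delta\in(0,1)$ and $c>0$, depending only on $m,\ell,T$, such that
\begin{equation}\label{linest}
\|u\|_{\delta,\tau}\le cN,\qquad N:=|F|_{\Om_\tau}+|G_+|_{[0,\tau]}+|G_-|_{[0,\tau]}+\|u^0\|_{C^2}.
\end{equation}
\end{proposition}

\begin{proof}
Part (i) is the Schauder theorem \cite[Chapter IV, Theorem 5.2]{LSU} for the Dirichlet data $u^0(\pm\ell)+\int_0^tG_\pm(s)\,\rd s$. For the estimates we may assume $\tau=T$, by extending $A,F,G_\pm$ constantly in time.

By \cite[Chapter VI, Theorem 5.1]{LSU}, if $N$, $|u|_{\Om_T}$, and $|u_x|_{\Om_T}$ are at most $1$, then $\langle u_x\rangle^{(\frac\delta2,\delta)}_{\Om_T}\le c$, with $\delta$ and $c$ depending only on $m,\ell,T$. In general $|u|_{\Om_T}\le(1+T)N$ by the maximum principle, so linearity gives
\[
\langle u_x\rangle^{(\frac\delta2,\delta)}_{\Om_T}\le c\big(N+|u_x|_{\Om_T}\big).
\]
The mean value theorem gives $|u_x|_{\Om_T}\le 2r^{-1}|u|_{\Om_T}+r^\delta\langle u_x\rangle^{(\frac\delta2,\delta)}_{\Om_T}$ for $0<r\le\ell$. Taking $r$ small, we obtain the bound on $u_x$ in \eqref{linest}. The bound on $u$ follows from $u(t,x)=u(t,-\ell)+\int_{-\ell}^xu_x(t,y)\,\rd y$.
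\end{proof}

A standard truncation and fixed point argument now gives the following theorem, which contains \cite[Theorem 2.2]{GLW}. Put $\beta_\pm(t,z,p):=g(t,\pm\ell,z,p)\mp b(t,\pm\ell,z,p)p$. Square brackets denote evaluation along a function, as in $a[v]:=a(\cdot,\cdot,v,v_x)$. Thus \eqref{bc} reads $u_t(\cdot,\pm\ell)=\beta_\pm[u]$.

\begin{theorem}\label{thm:loc}
Let $a,f,b,g$ be locally Lipschitz continuous for $t\in[0,T]$, $|x|\le\ell$, $z,p\in\R$, with $a>0$. Let $\alpha\in(0,1)$, and let $u^0\in C^{2+\alpha}([-\ell,\ell])$ satisfy
\begin{equation}\label{comp}
\big(a[u^0]u^0_{xx}+f[u^0]\big)(0,\pm\ell)=\beta_\pm[u^0](0).
\end{equation}
Then \eqref{eq}, \eqref{bc} has a unique maximal solution $u$ with initial value $u^0$ such that $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_\tau)$ for every $\tau$ below its existence time $\tau_\infty\in(0,T]$. Either $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_T)$, or
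\begin{equation}\label{blow}
\lim_{\tau\nearrow\tau_\infty}\big(|u|_{\Om_\tau}+|u_x|_{\Om_\tau}\big)=\infty .
\end{equation}
\end{theorem}

\begin{proof}
The difference $w=u-v$ of two solutions on $\Om_\tau$ solves \eqref{lin} with zero initial value and
\[
A=a[u],\qquad F=(a[u]-a[v])v_{xx}+f[u]-f[v],\qquad G_\pm=\beta_\pm[u]-\beta_\pm[v].
\]
By \eqref{linest}, $\|w\|_{\delta,\sigma}\le c\,(|w|_{\Om_\sigma}+|w_x|_{\Om_\sigma})\le c\,\sigma^{\delta/2}\|w\|_{\delta,\sigma}$ for $\sigma\le\tau$, with $c$ independent of $\sigma$. Hence $w=0$ on $\Om_\sigma$ for small $\sigma$. Repeating this with the same step size proves uniqueness.

For existence, fix $R>\|u^0\|_{C^1}$ and replace the arguments $z,p$ of $a,f,\beta_\pm$ by their nearest points in $[-R,R]$. The new functions are bounded and Lipschitz continuous, and $m^{-1}\le a\le m$ for some $m$. Take $\delta$ from Proposition~\ref{prop:lin}, decreased so that $\delta\le\alpha$. For large $L$, the set
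\[
\mathcal V:=\{v\,:\,v(0,\cdot)=u^0,\ \|v\|_{\delta,T}\le L\}
\]
is nonempty, convex, and compact for the norm $|v|_{\Om_T}+|v_x|_{\Om_T}$. For $v\in\mathcal V$, let $Sv$ solve \eqref{lin} on $\Om_T$ with $(A,F,G_\pm)=(a[v],f[v],\beta_\pm[v])$. This is possible by \eqref{comp} and Proposition~\ref{prop:lin}(i) with $\gamma=\delta$. Since $N$ is bounded independently of $v$ and $L$, \eqref{linest} shows that $S\mathcal V\subset\mathcal V$ for large $L$.

If $v_n\to v$ in $\mathcal V$, then $(Sv_n)$ is bounded in $\mC^{1+\frac\delta2,2+\delta}(\Om_T)$, hence precompact in $C^{1,2}(\overline\Om_T)$, and each limit point solves the problem defining $Sv$. So $S$ is continuous, and Schauder's fixed point theorem gives a fixed point $u_R\in\mC^{1+\frac\delta2,2+\delta}(\Om_T)$. In particular $\|u_R\|_{\alpha,T}<\infty$, and Proposition~\ref{prop:lin}(i) with $\gamma=\alpha$ yields $u_R\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_T)$.

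The function $u_R$ solves the original problem up to the first time $\tau_R>0$ at which $|u_R|$ or $|\partial_xu_R|$ reaches $R$. If for some $R$ this does not happen before time $T$, we have a global solution. Otherwise, by uniqueness, $\tau_R$ increases strictly to a limit $\tau_\infty$ as $R\to\infty$, and the functions $u_R|_{\Om_{\tau_R}}$ define a solution satisfying \eqref{blow}.
\end{proof}

\section{A Priori Estimates and Global Solutions}\label{sec:glob}

As in \cite{GLW}, we call $u\in C^{1,2}(\Om_\tau)\cap C(\overline\Om_\tau)$ a \emph{classical solution} if $u_t$ and $u_x$ also exist at $x=\pm\ell$ for $0<t<\tau$, and \eqref{eq}, \eqref{bc} hold pointwise for these $t$.

\subsection{A priori estimates on the gradient}\label{sec:grad}

We use one fact from real analysis. Let $D:\R\to\R$ be convex and nonincreasing, with right derivative $D'\le0$. By Lebesgue's theorem on monotone functions, $D'$ has a derivative $D''\ge0$ almost everywhere, and $\int_r^qD''\le D'(q)-D'(r)\le-D'(r)$ for $r<q$. Integration over $r\in(0,q)$ gives Taylor's formula in the form
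\begin{equation}\label{taylor}
D(0)\ge D(q)+\int_0^q p\,D''(p)\,\rd p,\qquad q>0.
\end{equation}
Wherever $D''(p)$ exists, $D(p+s)=D(p)+D'(p)s+\frac12D''(p)s^2+o(s^2)$.

In the main theorem no regularity of $a,f,b,g$ is assumed.

\begin{theorem}\label{thm:grad}
Let $a\ge0$, $M>0$, and $q_0\ge K\ge0$, and let $\psi:[0,\infty)\to(0,\infty)$ be measurable. Assume that
\begin{gather}
|u^0(x)-u^0(y)|\le K|x-y|,\qquad x,y\in[-\ell,\ell],\label{H1}\\
\int_{q_0}^\infty\frac{p\,\rd p}{\psi(p)}>2M,\label{H2}
\end{gather}
and that, for $(t,x)\in\Om_T$ and $|z|\le M$,
\begin{gather}
|f(t,x,z,p)|\le a(t,x,z,p)\,\psi(|p|),\qquad p\in\R,\label{H3}\\
\begin{aligned}
\pm g(t,\ell,z,\pm p)&\le b(t,\ell,z,\pm p)\,p,\\
\mp g(t,-\ell,z,\pm p)&\le b(t,-\ell,z,\pm p)\,p,
\end{aligned}\qquad p\ge q_0.\label{H4}
\end{gather}
Let $q_1\in(q_0,\infty)$ be any number with $\int_{q_0}^{q_1}p\,\rd p/\psi(p)\ge2M$. Then every classical solution of \eqref{eq}, \eqref{bc} on $\Om_\tau$, $\tau\le T$, with $u(0,\cdot)=u^0$ and $|u|_{\Om_\tau}\le M$ satisfies $|u_x|_{\Om_\tau}\le q_1$.
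\end{theorem}

\begin{proof}
By \eqref{H3} and \eqref{H4},
\begin{align}
\pm u_t>0\quad&\Longrightarrow\quad \pm u_{xx}>-\psi(|u_x|)&&\text{in }\Om_\tau,\label{P1}\\
|u_x|\ge q_0\quad&\Longrightarrow\quad \pm u_tu_x\le0&&\text{at }x=\pm\ell.\label{P2}
\end{align}
We use only these two properties, \eqref{H1}, and $|u|\le M$. All four are preserved by $u\mapsto-u$ and by $x\mapsto-x$. It thus suffices to show $u_x\le q_1$.

Suppose that $u_x>q_1$ somewhere at a time $t_*\in(0,\tau)$. For $p\in\R$ put
\[
D(p):=\max\big\{u(t,x)-u(t,y)-p(x-y)-\varepsilon t\ :\ 0\le t\le t_*,\ -\ell\le y\le x\le\ell\big\},
\]
where $\varepsilon>0$ is so small that $D(q_1)>0$. As a maximum of nonincreasing affine functions, $D$ is convex and nonincreasing. We claim that
\begin{equation}\label{claim}
D''(p)\ge\frac1{\psi(p)}\qquad\text{at every }p\in(q_0,q_1)\text{ where }D''(p)\text{ exists}.
\end{equation}
This proves the theorem, because \eqref{taylor} then gives the contradiction
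\[
2M\ge D(0)\ge D(q_1)+\int_{q_0}^{q_1}\frac{p\,\rd p}{\psi(p)}>2M .
\]

To prove \eqref{claim}, let $D(p)$ be attained at $(t,x,y)$. Since $D(p)>0$ and $p\ge K$, we have $y<x$ and $t>0$. Hence $u_t(t,x)-u_t(t,y)\ge\varepsilon$, so $u_t(t,x)>0$ or $u_t(t,y)<0$. Passing to $-u(t,-x)$ leaves $D$ unchanged and exchanges these alternatives, so we may assume $u_t(t,x)>0$.

The function $\xi\mapsto u(t,\xi)-p\xi$ attains its maximum over $[y,\ell]$ at $x>y$. Thus $u_x(t,x)\ge p>q_0$, and \eqref{P2} excludes $x=\ell$. Therefore $u_x(t,x)=p$, and \eqref{P1} gives $u_{xx}(t,x)>-\psi(p)$. Consequently,
\[
u(t,x+h)\ge u(t,x)+ph-\tfrac12\psi(p)h^2\qquad\text{for small }|h|.
\]
Testing the maximum $D(p+s)$ with $(t,x+h,y)$, where $h=-s/\psi(p)$, we find for small $|s|$ that
\[
D(p+s)\ge D(p)-s(x-y)-sh-\tfrac12\psi(p)h^2=D(p)-s(x-y)+\frac{s^2}{2\psi(p)} .
\]
This proves \eqref{claim}.
\end{proof}

\begin{remark}
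(a) The least admissible $q_1$ is exactly the bound obtained in \cite{GLW}. Its dependence on $q_0$ is recorded at the end of the proof there, though not in the statement, and cannot be dropped. Indeed, let $u=e^{n^2(t-T)+n(x-\ell)}$, $a=b=\psi=1$, $f=0$, and define $g=g(t,\pm\ell)$ by \eqref{bc}. For large $n$ the hypotheses hold with $M=K=1$ and $q_0=n^2+n$, while $|u_x|_{\Om_T}=n$.

(b) The boundary condition enters only through \eqref{P2}. This property is trivial at an endpoint with a homogeneous Dirichlet condition, where $u_t=0$, or a homogeneous Neumann condition, where $u_x=0$. So the same proof covers mixed problems as in \cite[Section 3.1.3]{GLW}, with \eqref{H4} imposed at the dynamical endpoint only.

(c) Monotone perturbations of the kind studied in \cite{TT} and \cite[Section 3.1.2]{GLW} can be treated as follows. If a term $r(t,x)$ is added to the right-hand sides of \eqref{eq} and \eqref{bc}, then \eqref{P1} and \eqref{P2} hold with $u_t-r$ in place of $u_t$. At the maximum point we have $y<x$, $u(t,y)<u(t,x)$, and $u_x\ge p>q_0$ at both $x$ and $y$, with equality at those that are interior. If $r(t,x)\le r(t,y)$ for all such pairs, and the same holds for $(-u,-r)$, then the proof goes through with $u_t-r$ in place of $u_t$.
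\end{remark}

\subsection{Global existence}

Since no H\"older norm occurs in \eqref{blow}, no further estimate is needed.

\begin{corollary}\label{cor:glob}
Under the assumptions of Theorem~\ref{thm:loc}, let \eqref{H1}--\eqref{H4} hold for some $M>0$. If the maximal solution satisfies $|u|_{\Om_\tau}\le M$ for all $\tau<\tau_\infty$, then $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_T)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:grad} gives $|u|_{\Om_\tau}+|u_x|_{\Om_\tau}\le M+q_1$ for $\tau<\tau_\infty$, which excludes \eqref{blow}.
\end{proof}

\subsection{A priori estimate on the solution}

For completeness we add the usual maximum principle bound on $u$; compare \cite[Chapter I, Theorem 2.9]{LSU} and \cite[Proposition 3.7]{GLW}. Assume that, for all values of the arguments,
\begin{equation}\label{growth}
zf(t,x,z,0)\le\Phi(|z|)|z|+B,\qquad zg(t,\pm\ell,z,p)\le\Phi(|z|)|z|+B,
\end{equation}
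where $B>0$ and $\Phi:[0,\infty)\to(0,\infty)$ is nondecreasing with $\int_0^\infty\rd r/\Phi(r)=\infty$. Define $z_\lambda$ and $M_\lambda$ for $\lambda>1$, and then $M$, by\footnote{This is the constant of \cite[Proposition 3.7]{GLW} once the factor $e^{\lambda T}$, which occurs in the proof there, is restored in the statement. The example $u=t$, $f=g=1$ shows that the bound must depend on $T$.}
\begin{equation}\label{M}
z_\lambda:=\max\Big\{|u^0|_{[-\ell,\ell]},\frac{B}{(\lambda-1)\Phi(0)}\Big\},\qquad
\int_{z_\lambda}^{M_\lambda}\frac{\rd r}{\Phi(r)}=\lambda T,\qquad M:=\inf_{\lambda>1}M_\lambda .
\end{equation}

\begin{proposition}\label{prop:sup}
Let $a,b\ge0$, and let $f,g$ be continuous and satisfy \eqref{growth}. Then every classical solution of \eqref{eq}, \eqref{bc} on $\Om_\tau$, $\tau\le T$, with initial value $u^0$ satisfies $|u|_{\Om_\tau}\le M$.
\end{proposition}

\begin{proof}
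By symmetry it suffices to show $u\le M_\lambda$. As $f$ and $g$ are continuous, we may take $\Phi$ left-continuous. Put $\Theta(z):=\int_{z_\lambda}^{\max\{z,z_\lambda\}}\rd r/\Phi(r)$. If $u>M_\lambda$ somewhere at a time $t_*<\tau$, then $\Theta(u)-\lambda t$ has a positive maximum over $[0,t_*]\times[-\ell,\ell]$, say at $(t,x)$. There $u>z_\lambda$, hence $t>0$ and $u_t\ge\lambda\Phi(u)$. Moreover, $x$ maximizes $u(t,\cdot)$. Thus $u_t\le f(t,x,u,0)$ if $|x|<\ell$, and $u_t\le g(t,x,u,u_x)$ if $|x|=\ell$. In both cases $u_t\le\Phi(u)+B/u<\lambda\Phi(u)$, a contradiction.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem~\ref{thm:loc}, let $b\ge0$, let \eqref{growth} hold, and let \eqref{H1}--\eqref{H4} hold with $M$ from \eqref{M}. Then \eqref{eq}, \eqref{bc} has a unique solution $u\in\mC^{1+\frac\alpha2,2+\alpha}(\Om_T)$ with initial value $u^0$.
\end{corollary}

\begin{proof}
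Combine Proposition~\ref{prop:sup} and Corollary~\ref{cor:glob}.
\end{proof}

\section{Appendix: Notation and Parabolic H\"older Spaces}

We write $\Om_\tau:=(0,\tau)\times(-\ell,\ell)$ and $|v|_Q:=\sup_Q|v|$. A function $v$ is of class $C^{1,2}$ if $v,v_t,v_x,v_{xx}$ are continuous. For $\gamma\in(0,1)$ set
\[
\langle v\rangle^{(\frac\gamma2,\gamma)}_{\Om_\tau}:=\sup_{x,\,t\ne s}\frac{|v(t,x)-v(s,x)|}{|t-s|^{\gamma/2}}+\sup_{t,\,x\ne y}\frac{|v(t,x)-v(t,y)|}{|x-y|^{\gamma}} .
\]
The space $\mC^{\frac\gamma2,\gamma}(\Om_\tau)$ has the norm $|v|^{(\frac\gamma2,\gamma)}_{\Om_\tau}:=|v|_{\Om_\tau}+\langle v\rangle^{(\frac\gamma2,\gamma)}_{\Om_\tau}$. The space $\mC^{1+\frac\gamma2,2+\gamma}(\Om_\tau)$ consists of those $v\in C^{1,2}(\overline\Om_\tau)$ for which $v_t,v_{xx}\in\mC^{\frac\gamma2,\gamma}(\Om_\tau)$ and $v_x$ is $\frac{1+\gamma}2$-H\"older continuous in $t$, uniformly in $x$. It carries the corresponding norm; see \cite[Chapter I]{LSU}. In particular, its elements satisfy $\|v\|_{\alpha,\tau}<\infty$ for every $\alpha\in(0,1)$.

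\begin{thebibliography}{99}

\bibitem{AC} B.~Andrews and J.~Clutterbuck, \emph{Lipschitz bounds for solutions of quasilinear parabolic equations in one space variable}, J. Differential Equations \textbf{246} (2009), 4268--4283; arXiv:1306.1278.

\bibitem{BDC} J.~von Below and C.~De Coster, \emph{A qualitative theory for parabolic problems under dynamical boundary conditions}, J. Inequal. Appl. \textbf{5} (2000), 467--486.

\bibitem{Esc} J.~Escher, \emph{Quasilinear parabolic systems with dynamical boundary conditions}, Comm. Partial Differential Equations \textbf{18} (1993), 1309--1364.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Gui} D.~Guidetti, \emph{Classical solutions to quasilinear parabolic problems with dynamic boundary conditions}, arXiv:1504.06112 (2015).

\bibitem{GLW} S.~Gvelesiani, F.~Lippoth, and Ch.~Walker, \emph{On global solutions for quasilinear one-dimensional parabolic problems with dynamical boundary conditions}, arXiv:1505.00112 (2015).

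\bibitem{Kru} S.~N.~Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., Providence, RI, 1968.

\bibitem{TT} Al.~S.~Tersenov and Ar.~S.~Tersenov, \emph{On the Bernstein--Nagumo's condition in the theory of nonlinear parabolic equations}, J. Reine Angew. Math. \textbf{572} (2004), 197--217.

\bibitem{Ter} Ar.~S.~Tersenov, \emph{Sufficient conditions for nonexistence of gradient blow-up for nonlinear parabolic equations}, Electron. J. Differential Equations \textbf{2007}, No.~57, 1--12.

\bibitem{VV} J.~L.~V\'azquez and E.~Vitillaro, \emph{Heat equation with dynamical boundary conditions of reactive type}, Comm. Partial Differential Equations \textbf{33} (2008), 561--612.

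\end{thebibliography}

\end{document}
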